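\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\CBbb}{\mathbb C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ext}{\mathcal{E}xt}
\newcommand{\Hom}{\mathcal{H}om}
\DeclareMathOperator{\rank}{rank}
\numberwithin{equation}{section}

\begin{document}
\title[The family formula for local $c_3$]{A Short Proof of the Family Formula
for Local Third Chern Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

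\begin{abstract}
X.~Chen defined a local third Chern class for rank-two torsion-free sheaves
with isolated singularities on a ball in $\CBbb^3$, and computed it in a flat
family from two sheaves on the total space. We give a short proof of this
formula in full generality. The wedge product embeds the restriction sequence
of the family in a long exact Ext sequence, and the formula follows by counting
lengths in the quotient. No reduction to reflexive families is needed. The
argument works in any rank if the family carries a nondegenerate pairing.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of the main theorem of Chen's paper
\cite{Chen26b}. The theorem expresses the integer
$$
c_3(\Fcal)=\ell\bigl(\Ext^1(\Fcal,\Ocal)\bigr)-2\ell(\Fcal^{**}/\Fcal),
$$
for a fiber $\Fcal$ of a flat family $\Ecal$ of rank-two torsion-free sheaves
with isolated singularities on a three-dimensional ball, in terms of $\Ecal$
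alone. In particular, this integer is the same for all fibers.

Two lines of earlier work lie behind our argument.

\begin{enumerate}
\item The first concerns limits of vector bundles. In a study of point bubbling
for Hermitian--Yang--Mills connections, Chen proved that $c_3(\Fcal)=0$ when
the nearby fibers are locally free \cite[Theorem~2.3]{Chen26a}. As reported in
\cite[Remark~2.4]{Chen26a}, Perrin \cite{Perrin} had found exact sequences
giving this relation on projective threefolds, when the parameter annihilates
the higher Ext sheaves of the family.

The proof of the general formula in \cite[Section~2.2]{Chen26b} has three
stages. For a reflexive family, an auxiliary presentation of $\Ecal^*$, a
saturation argument and a Tor computation relate $\Fcal^{**}/\Fcal$ to the
torsion of $\Ext^1(\Ecal,\Ocal)$ over the base. Next, lengths are counted in a
long exact Ext sequence, starting in degree one. Finally, a second Tor argument
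shows that $\Ecal^{**}/\Ecal$ is flat, which reduces the general case to the
reflexive one.

\item The second concerns self-duality. Hartshorne used the self-duality of a
rank-two reflexive sheaf on $\mathbb P^3$ to show that its third Chern class is
the length of its $\Ext^1$ sheaf \cite[Propositions~1.10 and~2.6]{Hartshorne}.
For a single torsion-free sheaf, Chen builds a self-dual complex from the map
$\Fcal\to\Fcal^*$ given by the wedge product, and identifies its $K$-theoretic
charge with $c_3(\Fcal)$ \cite[Section~4.2]{Chen26b}. There the conservation of
the charge is a consequence of the family formula.
\end{enumerate}

Our observation is that the first and third stages of Chen's proof can be
removed. We start the Ext sequence in degree zero, and apply the wedge product
to the family itself, reflexive or not. The three terms of degree zero then
supply what those two stages were designed to prove. No auxiliary presentation,
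saturation or Tor sheaf appears, and we need no depth estimate for reflexive
sheaves on the fourfold. The use of the Ext sequence, the length count over a
discrete valuation ring, and the standard Lemma~\ref{lem-duality} are shared
with \cite{Chen26a,Chen26b}, and the idea of using $\Fcal\to\Fcal^*$ for
non-reflexive $\Fcal$ is taken from \cite[Section~4.2]{Chen26b}. No result of
those papers is assumed.

Section~\ref{sec-results} contains the statement and its first consequences,
and Section~\ref{sec-proof} contains the proof.

\subsection*{Notations and conventions}

\begin{itemize}
\item Let $B\subset\CBbb^3$ be the open unit ball, $B(1/2)$ the concentric ball
of radius $1/2$, and $\Delta$ the unit disk with coordinate $t$. Put
$X=B\times\Delta$, with projection $p:X\to\Delta$ and fibers $B_s=p^{-1}(s)$.

\item All sheaves are coherent analytic. A \emph{family} is a sheaf $\Ecal$ on
$X$ that is flat over $\Delta$, and $\Ecal_s=\Ecal|_{B_s}$. A \emph{singular
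point} of a sheaf is a point where it is not locally free.

\item Duals and Ext sheaves of $\Ecal_s$ are formed on $B_s$, and are then
extended by zero to $X$. The length $\ell$ of a sheaf with finite support is
the sum of the dimensions of its stalks. On $\Delta$, rank means generic rank.
\end{itemize}

We use four textbook facts about sheaves on complex manifolds.

\begin{enumerate}
\item[(F1)] If the support of $\Mcal$ has codimension at least three, then
$\Ext^i(\Mcal,\Ocal)=0$ for $i\leq2$ \cite[1.2.5, 2.1.4]{BH}. Hence a morphism
whose kernel and cokernel have such support induces isomorphisms on
$\Hom(-,\Ocal)$ and on $\Ext^1(-,\Ocal)$.

\item[(F2)] Duals are reflexive, and reflexive sheaves of rank one are
invertible. In dimension three, the stalks of a torsion-free sheaf have
projective dimension at most two, and those of a reflexive sheaf at most one
\cite[Section~1]{Hartshorne}, \cite[1.3.3]{BH}.

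\item[(F3)] If a nonzero nonunit $u\in\Ocal_x$ is a nonzerodivisor on
$\Mcal_x$, then a minimal free resolution of $\Mcal_x$ reduces modulo $u$ to a
minimal free resolution of $\Mcal_x/u\Mcal_x$ over $\Ocal_x/(u)$
\cite[1.1.5]{BH}.

\item[(F4)] If $p$ is finite (proper with finite fibers) on the support of
$\Mcal$, then $p_*\Mcal$ is coherent and
$(p_*\Mcal)_s=\bigoplus_{x\in B_s}\Mcal_x$ \cite[Chapters~2 and~3]{GR}.
\end{enumerate}

\section{The family formula}

\subsection{Main results}\label{sec-results}

\begin{defi}[{\cite[Definition~2.1]{Chen26b}}]
For a rank-two torsion-free sheaf $\Fcal$ on $B$ with finitely many singular
points, put
$$
c_3(\Fcal)=\ell\bigl(\Ext^1(\Fcal,\Ocal_B)\bigr)-2\ell(\Fcal^{**}/\Fcal).
$$
\end{defi}

\begin{thm}[{Chen \cite[Theorem~2.3]{Chen26b}}]\label{thm-main}
Let $\Ecal$ be a family whose fibers are torsion-free of rank two. Assume that
each fiber has finitely many singular points, and that these lie in $B(1/2)$.
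Then
$$
c_3(\Ecal_s)=\rank p_*\Ext^1(\Ecal^{**},\Ocal_X)-2\rank p_*(\Ecal^{**}/\Ecal)
\qquad\text{for all } s\in\Delta .
$$
\end{thm}

\begin{rmk}
The proof uses the rank only to produce a morphism $\Ecal\to\Ecal^*$ that is an
isomorphism wherever $\Ecal$ is locally free. So the theorem holds in any rank,
with the same expression for $c_3$, whenever such a morphism is given. This
covers families with an orthogonal or symplectic form. The rank-three example
in \cite[Remark~2.4(4)]{Chen26b} shows that the morphism cannot be dispensed
with.
\end{rmk}

The bubbling identity of \cite{Chen26a} follows at once.

\begin{cor}
In Theorem~\ref{thm-main}, suppose that one fiber is locally free. Then every
fiber $\Fcal$ satisfies
$\ell\bigl(\Ext^1(\Fcal,\Ocal)\bigr)=2\ell(\Fcal^{**}/\Fcal)$.
\end{cor}

\begin{proof}
The integer $c_3(\Ecal_s)$ is independent of $s$ and vanishes on a locally free
fiber.
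\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Let $S\subset X$ be the singular set of $\Ecal$, a closed analytic subset. By
flatness and (F3), $S\cap B_s$ is the singular set of $\Ecal_s$. Thus $S$ lies
in $B(1/2)\times\Delta$ and has finite fibers. It is therefore finite over
$\Delta$, and has codimension at least three in $X$. The sheaves
$$
\Qcal=\operatorname{coker}(\Ecal\to\Ecal^{**}),\qquad
\Tcal^1=\Ext^1(\Ecal,\Ocal_X),\qquad
\Tcal^2=\Ext^2(\Ecal,\Ocal_X)
$$
are supported on $S$. The whole proof rests on the following sequence.

\begin{prop}\label{prop-sequence}
The map $\Ecal\to\Ecal^{**}$ is injective. For $s\in\Delta$, with
$\Fcal=\Ecal_s$ and $u=t-s$, there is an exact sequence
\begin{equation}\label{eq-sequence}
\begin{aligned}
0&\to\Qcal\xrightarrow{\,u\,}\Qcal\to\Fcal^{**}/\Fcal\\
&\to\Tcal^1\xrightarrow{\,u\,}\Tcal^1\to\Ext^1(\Fcal,\Ocal_{B_s})\\
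&\to\Tcal^2\xrightarrow{\,u\,}\Tcal^2\to\Ext^2(\Fcal,\Ocal_{B_s})\to0 .
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
The sheaf $(\bigwedge^2\Ecal)^{**}$ is invertible by (F2), and is trivial
because $X$ is Stein and contractible. So the wedge product is a pairing
$\Ecal\times\Ecal\to\Ocal_X$, perfect outside $S$. This pairing and its
restriction to $B_s$ define maps
$$
j:\Ecal\to\Ecal^*,\qquad j_s:\Fcal\to\Fcal^*,
$$
which are isomorphisms outside $S$. By (F1), $j^{**}$ and $j_s^{**}$ are
isomorphisms. As $\Ecal^*$ and $\Fcal^*$ are reflexive, this identifies $j$ and
$j_s$ with the canonical maps $\Ecal\to\Ecal^{**}$ and $\Fcal\to\Fcal^{**}$.

Apply $\Hom(\Ecal,-)$ to
$0\to\Ocal_X\xrightarrow{u}\Ocal_X\to\Ocal_{B_s}\to0$. By (F3), we have
$\Ext^i_X(\Ecal,\Ocal_{B_s})=\Ext^i_{B_s}(\Fcal,\Ocal_{B_s})$ for all $i$. By
(F2) and (F3), applied to every fiber, $\Ext^3(\Ecal,\Ocal_X)=0$. The resulting
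long exact sequence is the bottom row of the commutative diagram
$$
\begin{array}{ccccccccl}
0&\to&\Ecal&\xrightarrow{\,u\,}&\Ecal&\to&\Fcal&\to&0\\[2pt]
&&\big\downarrow{\scriptstyle j}&&\big\downarrow{\scriptstyle j}&&
\big\downarrow{\scriptstyle j_s}&&\\[2pt]
0&\to&\Ecal^*&\xrightarrow{\,u\,}&\Ecal^*&\to&\Fcal^*&\to&
\Tcal^1\xrightarrow{\,u\,}\cdots\to\Ext^2(\Fcal,\Ocal_{B_s})\to0,
\end{array}
$$
whose top row is exact by flatness. Since $\Fcal$ is torsion-free, $j_s$ is
injective. The snake lemma gives $\ker j=u\ker j$, so $\ker j$ vanishes along
$B_s$ by Nakayama's lemma. As $s$ is arbitrary, $j$ is injective. The top row
is thus an exact subcomplex of the exact bottom row. The quotient complex is
therefore exact, and it is \eqref{eq-sequence}.
\end{proof}

The factor two in $c_3$ comes from a standard case of local duality, which is
also used in \cite[Lemma~2.11]{Chen26b}.

\begin{lem}\label{lem-duality}
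A torsion-free sheaf $\Fcal$ on $B$ with finitely many singular points
satisfies $\ell\bigl(\Ext^2(\Fcal,\Ocal)\bigr)=\ell(\Fcal^{**}/\Fcal)$.
\end{lem}

\begin{proof}
Put $\Ncal=\Fcal^{**}/\Fcal$. By (F2), $\Ext^i(\Fcal^{**},\Ocal)=0$ for
$i\geq2$, so $\Ext^2(\Fcal,\Ocal)\cong\Ext^3(\Ncal,\Ocal)$. On sheaves of
finite length, $\Ext^3(-,\Ocal)$ is exact, since $\Ext^2(-,\Ocal)$ and
$\Ext^4(-,\Ocal)$ vanish. By the Koszul resolution it sends each skyscraper
$\CBbb_x$ to $\CBbb_x$. Hence it preserves length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For a sheaf $\Mcal$ supported on $S$, write $r(\Mcal)=\rank p_*\Mcal$, and let
$\Mcal[u]$ be the kernel of $u=t-s$ on $\Mcal$. By (F4),
$\bigoplus_{x\in B_s}\Mcal_x$ is the direct sum of $\CBbb\{u\}^{r(\Mcal)}$ and
a finite-dimensional torsion module. On the latter, the kernel and cokernel of
$u$ have equal dimension. Hence
\begin{equation}\label{eq-rank}
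\ell(\Mcal/u\Mcal)-\ell(\Mcal[u])=r(\Mcal).
\end{equation}
For $\Fcal=\Ecal_s$, the sequence \eqref{eq-sequence} gives $\Qcal[u]=0$, so
that $\ell(\Qcal/u\Qcal)=r(\Qcal)$, and
\begin{align}
\ell\bigl(\Ext^1(\Fcal,\Ocal)\bigr)
  &=\ell(\Tcal^1/u\Tcal^1)+\ell(\Tcal^2[u]),\label{eq-a}\\
\ell(\Fcal^{**}/\Fcal)&=r(\Qcal)+\ell(\Tcal^1[u]),\label{eq-b}\\
\ell\bigl(\Ext^2(\Fcal,\Ocal)\bigr)&=\ell(\Tcal^2/u\Tcal^2).\label{eq-c}
\end{align}
Subtract \eqref{eq-b} and \eqref{eq-c} from \eqref{eq-a}. By
Lemma~\ref{lem-duality} and \eqref{eq-rank}, the result is
$$
c_3(\Ecal_s)=r(\Tcal^1)-r(\Qcal)-r(\Tcal^2)\qquad\text{for all }s\in\Delta .
$$
Now choose one $s$ outside the discrete set where $p_*\Tcal^1$ or $p_*\Tcal^2$
has torsion. For this $s$, the right sides of \eqref{eq-b} and \eqref{eq-c} are
$r(\Qcal)$ and $r(\Tcal^2)$, so Lemma~\ref{lem-duality} gives
$r(\Tcal^2)=r(\Qcal)$. Thus $c_3(\Ecal_s)=r(\Tcal^1)-2r(\Qcal)$ for every $s$.
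Finally, $\Tcal^1\cong\Ext^1(\Ecal^{**},\Ocal_X)$ by (F1), and
$\Qcal=\Ecal^{**}/\Ecal$.
\end{proof}

\end{document}
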